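\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\wt{\widetilde}
\def\mf{\mathfrak}
\def\op{\operatorname}
\def\rot{\operatorname{rot}}
\def\Rot{\operatorname{Rot}}
\def\ph{\operatorname{ph}}
\def\Sp{\operatorname{Sp}}
\def\PSp{\operatorname{PSp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Signature and K\"ahler rigidity]{Signature, rotation numbers and K\"ahler rigidity of representations in Hermitian Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

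\begin{abstract}
We prove that a flat symplectic vector bundle with Zariski dense holonomy is determined, up to a flat line bundle with holonomy $\pm1$, by the signatures of its pullbacks to pairs of pants, as soon as one of its Toledo invariants is irrational. If all the Toledo invariants are rational, then the holonomy is discrete. More generally, a real linear relation between the bounded K\"ahler classes of inequivalent Zariski dense representations in simple Hermitian Lie groups can involve only discrete representations in groups of tube type whose rotation numbers are all rational. Thus the K\"ahler rigidity theorem of Burger, Iozzi and Wienhard, which excludes the groups of tube type, holds in these groups under a condition on a single element.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a connected CW-complex with fundamental group $\Gamma$, let $(E,\Omega)$ be a real symplectic vector space, and let $\rho:\Gamma\to\Sp(E,\Omega)$ be a representation. A map $f:\Sigma\to X$ from a compact oriented surface induces a flat symplectic vector bundle over $\Sigma$. This bundle has a signature $\op{sign}(\Sigma,f^*\rho)\in\Z$ and a Toledo invariant $\op{T}(\Sigma,f^*\rho)\in\R$. Extending the formula of Meyer \cite{Meyer} for closed surfaces, Kim, Pansu and Wan \cite{KPW} proved that
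\begin{equation}\label{KPW}
\op{sign}(\Sigma,f^*\rho)=2\op{T}(\Sigma,f^*\rho)+\boldsymbol{\rho}(\partial\Sigma),
\qquad
|\op{sign}(\Sigma,f^*\rho)|\leq\dim E\cdot|\chi(\Sigma)|,
\end{equation}
where $\boldsymbol{\rho}(\partial\Sigma)$ is the Rho invariant of the boundary. In this paper we study the inverse problem of recovering $\rho$ from these numbers.

The problem makes sense for every \emph{simple Hermitian group} $G$. By this we mean the identity component of the isometry group of an irreducible Hermitian symmetric space of noncompact type. The Toledo invariants of $\rho:\Gamma\to G$ are the values of the class
\[
\kappa_\rho:=\rho^*\kappa^b_G\in\mathrm H^2_b(\Gamma,\R),
\]
where $\kappa_G^b$ is the bounded K\"ahler class. Call $\rho_1:\Gamma\to G_1$ and $\rho_2:\Gamma\to G_2$ \emph{equivalent} if an isomorphism of Lie groups $G_1\to G_2$ carries $\rho_1$ to $\rho_2$.

Suppose that $G$ is not of tube type. Then $\kappa_\rho$ determines a Zariski dense representation, and the classes of inequivalent ones are linearly independent over $\Z$. This was proved by Burger and Iozzi \cite{BI} for $\op{PU}(p,q)$, $p\neq q$, and by Burger, Iozzi and Wienhard \cite{BIW1} in general; see \cite{Savini} for measurable cocycles. The proof rests on the Hermitian triple product of the Shilov boundary. In tube type, and in particular for the symplectic group, this product is constant, and the theorem itself is false. Indeed, all maximal representations of a surface group have the same class, and they include continuous families of Zariski dense representations \cite{BIW2}. For $\op{PSL}(2,\R)$ the problem is settled by the theory of the bounded Euler class \cite{Ghys,Burger}, which is special to actions on the circle.

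We will show that the failure of rigidity in tube type forces a rationality property. Let $\rot:G\to\R/\Z$ be the rotation number of \cite{BG,BIW2}, see Section \ref{Rot}. We call $\rho:\Gamma\to G$ \emph{rational} if $\rot\rho(\gamma)\in\Q/\Z$ for every $\gamma\in\Gamma$, and \emph{irrational} otherwise. For a Zariski dense representation in $\Sp(E,\Omega)$, irrationality means that some pair of pants has an irrational Toledo invariant, or equivalently an irrational Rho invariant, see Lemma \ref{Tolrat}. It holds, for instance, if one matrix $\rho(\gamma)$ has exactly two non-real eigenvalues on the unit circle and these are not roots of unity.

\begin{thm}\label{thm0.1}
Let $\rho:\pi_1(X)\to\Sp(E,\Omega)$ be Zariski dense and irrational. Let $\rho':\pi_1(X)\to\Sp(E,\Omega)$ be any representation such that
\[
\op{sign}(P,f^*\rho')=\op{sign}(P,f^*\rho)
\]
for every map $f:P\to X$ from a pair of pants. Then $\rho'=\varepsilon\cdot A\rho A^{-1}$ for some $A\in\Sp(E,\Omega)$ and some homomorphism $\varepsilon:\pi_1(X)\to\{\pm1\}$.
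\end{thm}

Thus a family of integers between $-\dim E$ and $\dim E$ recovers all the continuous parameters of $\rho$. Theorem \ref{thm0.1} is a consequence of our main result.

\begin{thm}\label{thm0.2}
Let $\Gamma$ be any group, and let $\rho_i:\Gamma\to G_i$, $1\leq i\leq m$, be pairwise inequivalent Zariski dense representations in simple Hermitian groups. If
\[
c_1\kappa_{\rho_1}+\dots+c_m\kappa_{\rho_m}=0\quad\text{in }\mathrm H^2_b(\Gamma,\R),\qquad c_i\in\R,
\]
then $c_i=0$ for every $i$ such that $\rho_i$ is irrational.
\end{thm}

In particular, the classes of the irrational Zariski dense representations of $\Gamma$, in all simple Hermitian groups at once, are linearly independent over $\R$. Up to equivalence there are therefore at most $\dim\mathrm H^2_b(\Gamma,\R)$ such representations. The exceptional representations share two basic properties with the maximal and weakly maximal ones \cite{BIW2,BBHIW}.

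\begin{thm}\label{thm0.3}
If $\rho:\Gamma\to G$ is Zariski dense and rational, then $G$ is of tube type and $\rho(\Gamma)$ is discrete.
\end{thm}

For discrete groups $\Gamma$, Theorems \ref{thm0.2} and \ref{thm0.3} together contain the rigidity theorems of \cite{BI,BIW1}, with real instead of integer coefficients. In tube type they apply to all dense representations. They also apply to many discrete ones, including Schottky groups and thin subgroups of $\Sp(2n,\Z)$, see Example \ref{Salem}. No assumption is made on the size of the limit set.

The representation to which $\rho$ is compared can be arbitrary.

\begin{cor}\label{cor0.4}
Let $\rho:\Gamma\to G$ be Zariski dense and irrational. Let $\rho':\Gamma\to L$ be a representation in a real linear algebraic group, and suppose that $\kappa_\rho=\rho'^*\alpha$ for some $\alpha\in\mathrm H^2_{c,b}(L,\R)$. Let $H$ be the identity component of the Lie group $\overline{\rho'(\Gamma)}^{\,\mathrm{Zar}}$. Then there is a continuous surjective homomorphism $p:H\to G$ such that $\rho=p\circ\rho'$ on a subgroup of finite index.
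\end{cor}

For flat bundles over a surface with boundary, we obtain the following alternative.

\begin{cor}\label{cor0.5}
Let $\Sigma$ be a compact connected oriented surface with $\partial\Sigma\neq\emptyset$ and $\chi(\Sigma)<0$. Let $\mathcal H\subset\op{Hom}(\pi_1(\Sigma),\Sp(E,\Omega))$ be the set of representations under which no nontrivial element has an eigenvalue of modulus one. Then $\kappa_\rho$ is constant on each connected component of $\mathcal H$, while Haar-almost every $\rho\notin\mathcal H$ satisfies the conclusion of Theorem \ref{thm0.1}.
\end{cor}

The maximal representations show that irrationality cannot be omitted from these statements. We do not decide which rational representations have the same class.

Let us outline the proofs. The representations $\rho_i$ combine into a Zariski dense subgroup $\Lambda$ of $\prod G_i$. A relation between their classes says that a linear combination of the lifted rotation numbers is a homomorphism.

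We first eliminate the factors which are not of tube type. The relation produces a real analytic function on the flag manifold which vanishes on an orbit of $\Lambda$ near an attracting fixed point. Expanding it in eigenfunctions of the contraction, we see that it vanishes identically, which gives $c_i=0$ for these factors.

In the remaining factors, loxodromic elements have rational rotation numbers with bounded denominators. This allows us to replace the $c_i$ by integers. The relation then confines all elements with $2\rot_i\neq0$ to a proper subvariety, whenever $c_i\neq0$.

The main point is to escape from this subvariety, starting from a single element $\gamma$ with irrational rotation number. Loxodromic elements are of no use here, and $\Lambda$ may be discrete. We show that for generic $\delta$ the numbers $\rot(\gamma^n\delta)$ are asymptotic to the values of a continuous map on the compact torus generated by the elliptic part of $\gamma$. This map is not null-homotopic, so the numbers are dense in $\R/\Z$.

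The passage to a product of groups is taken from \cite{BI,BIW1}. Limits of leading eigenvalues of long products are a standard tool in the study of length spectra and holonomies, see \cite{Benoist,GR,Kim}, and Section \ref{Nontube} borrows this idea.

The plan of the paper is as follows. Section \ref{Rot} collects the properties of rotation numbers that we need. Section \ref{Coset} studies the sequence $\rot(\gamma^n\delta)$. Section \ref{Nontube} treats the groups which are not of tube type and proves Theorem \ref{thm0.3}. Theorem \ref{thm0.2} and Corollary \ref{cor0.4} are proved in Section \ref{Ind}, and Theorem \ref{thm0.1} and Corollary \ref{cor0.5} in Section \ref{Sig}. The Appendix contains two facts from structure theory.

\section{Rotation number and bounded K\"ahler class}\label{Rot}

In this section, we recall the rotation number and relate it to bounded cohomology and to eigenvalues. For $z\in\C^*$ we write $\ph z=z/|z|$.

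\subsection{Definition of the rotation number}

Let $G$ be a simple Hermitian group. Then $G=\mathbf G(\R)^\circ$ for an absolutely simple adjoint $\R$-group $\mathbf G$. Let $K$ be a maximal compact subgroup of $G$, and fix a nontrivial character $u:K\to\op{U}(1)$. Every $g\in G$ is a product $g=g_eg_hg_u$ of commuting elliptic, hyperbolic and unipotent elements.

We use the following result \cite[Section 7]{BIW2}; for the symplectic group see also \cite{BG}. There is a continuous conjugation invariant function $\rot:G\to\R/\Z$ such that
\begin{equation}\label{defrot}
e^{2\pi i\rot(g)}=u(k)\quad\text{whenever $k\in K$ is conjugate to $g_e$}.
\end{equation}
Its continuous lift $\Rot:\wt G\to\R$ to the universal cover, with $\Rot(1)=0$, is a homogeneous quasimorphism. Another choice of $u$ multiplies $\Rot$ by a nonzero rational number, so the notion of rationality does not depend on $u$.

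A homogeneous quasimorphism is additive on commuting elements. Hence
\[
\beta(g,h):=\Rot(\tilde g\tilde h)-\Rot(\tilde g)-\Rot(\tilde h)
\]
is independent of the lifts $\tilde g,\tilde h$, and it is a continuous bounded cocycle on $G$. Its bounded class is nonzero, because $\wt G$ is perfect and $\Rot$ is unbounded on $\pi_1(G)$. Since $\mathrm H^2_{c,b}(G,\R)=\R\kappa^b_G$ (see \cite{BM}), we have
\begin{equation}\label{betakappa}
[\beta]\in\R^*\cdot\kappa^b_G.
\end{equation}

\subsection{Relation to eigenvalues}

\begin{lemma}\label{eigen}
There are complex algebraic representations $V$ and $W$ of $\mathbf G$ such that, for every $g\in G$,
\begin{itemize}
\item[(i)] $e^{2\pi i\rot(g)}=\ph\lambda$ for some eigenvalue $\lambda$ of $g$ on $V$;
\item[(ii)] $e^{4\pi i\rot(g)}$ is an eigenvalue of $g$ on $W$.
\end{itemize}
\end{lemma}

\begin{proof}
The character $u$ extends to the reductive subgroup $K_\C$ of $\mathbf G$, so it occurs in the restriction to $K$ of some algebraic representation $V$. By \eqref{defrot}, $e^{2\pi i\rot(g)}$ is an eigenvalue of $g_e$ on $V$. The element $g_hg_u$ preserves the corresponding eigenspace and has positive eigenvalues. This gives (i). For (ii), take $W=V\otimes\overline V^*$, on which $g$ has the eigenvalue $\lambda/\bar\lambda$.
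\end{proof}

\begin{lemma}\label{finite}
Let $\Lambda\subset G$ be a finitely generated subgroup with $\rot(\Lambda)\subset\Q/\Z$. Then $\rot(\Lambda)$ is finite.
\end{lemma}

\begin{proof}
The matrix entries of $\Lambda$ on $W$ lie in a finitely generated field. By Lemma \ref{eigen}, each $e^{4\pi i\rot(g)}$ with $g\in\Lambda$ is a root of unity of degree at most $\dim W$ over this field. There are only finitely many such roots of unity.
\end{proof}

\subsection{Loxodromic elements}

Let $G=KAN$ be an Iwasawa decomposition, let $M$ be the centralizer of $A$ in $K$, and let $A^{++}\subset A$ be the open Weyl chamber. An element is \emph{loxodromic} if it is conjugate into $MA^{++}$. A linear map is \emph{proximal} if it has a unique eigenvalue of maximal modulus and this eigenvalue is algebraically simple; we then call it the \emph{leading} eigenvalue. The next two lemmas are proved in the Appendix.

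\begin{lemma}\label{tube}
The group $G$ is of tube type if and only if $u$ is trivial on the identity component $M^\circ$. In this case, $\rot$ maps the loxodromic elements into a finite subgroup of $\R/\Z$.
\end{lemma}

\begin{lemma}\label{prox}
There are an integer $k\geq1$, a complex algebraic representation $U$ of $\mathbf G$ and a line $\C v\subset U$ preserved by $MAN$, with the following properties.
\begin{itemize}
\item[(i)] $M$ acts on $\C v$ by $u^k$, and every element of $MA^{++}$ is proximal on $U$ with leading eigenline $\C v$.
\item[(ii)] If $g\in G$ is proximal on $U$ with leading eigenvalue $\lambda$, then $e^{2\pi ik\rot(g)}=\ph\lambda$.
\end{itemize}
\end{lemma}

For a product $G_1\times\dots\times G_m$ of simple Hermitian groups, we denote by $\rot_i$, $\Rot_i$ and $\beta_i$ the pullbacks of the above functions from the $i$-th factor. An element of the product is loxodromic if all its components are. We will use the following theorem.

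\begin{thm}[{Abels--Margulis--Soifer \cite[Section 6]{AMS}}]\label{AMS}
Let $\Lambda\subset G_1\times\dots\times G_m$ be a Zariski dense subgroup. There is a finite set $F\subset\Lambda$ such that for every $g\in\Lambda$ at least one of the elements $fg$, $f\in F$, is loxodromic.
\end{thm}

\section{Rotation numbers along a cyclic coset}\label{Coset}

In this section, we show that one irrational rotation number gives rise to a Zariski dense set of elements with nontrivial rotation numbers.

\subsection{Asymptotics of the eigenvalues}

Let $G$ be a simple Hermitian group and let $\gamma\in G$. Assume that the closure $T$ of the group generated by $\gamma_e$ is connected, so that it is a compact torus. Put $g_s=\gamma_h^s\gamma_u^s$ for $s\in\R$. This one-parameter group commutes with $T$, and
\[
\gamma^n=\gamma_e^n\,g_n.
\]
Let $V$ be the representation of Lemma \ref{eigen} and put $d=\dim V$.

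\begin{lemma}\label{phases}
There is a nonempty Zariski open set $O\subset G$ with the following property. For $\delta\in O$, the set
\[
\Phi_s(t)=\{\ph\lambda:\lambda\text{ is an eigenvalue of }tg_s\delta\text{ on }V\}
\]
converges as $s\to+\infty$, in the Hausdorff distance and uniformly in $t\in T$, to a finite set $\Phi(t)$ which depends continuously on $t$.
\end{lemma}

\begin{proof}
The matrix entries of $g_s$ are linear combinations of functions $s^be^{as}$ with $a\in\R$ and $b\in\Z_{\geq0}$. Hence, for $0\leq j\leq d$, the action on $\wedge^jV$ satisfies
\[
\wedge^jg_s=w_j(s)\,(\pi_j+o(1)),\qquad w_j(s)=s^{b_j}e^{a_js},\quad\pi_j\neq0.
\]
Put $r_j=w_j/w_{j-1}$, and let $\sigma_1\geq\dots\geq\sigma_d$ be the singular values of $g_s$. Since $\sigma_1\cdots\sigma_j=\|\wedge^jg_s\|$, the ratio $\sigma_j/r_j$ has a positive limit. Therefore $r_{j+1}/r_j$ is bounded as $s\to+\infty$. Being of the form $s^be^{as}$, it is either identically $1$ or tends to $0$. In the second case we call $j$ a \emph{break}. We also count $0$ and $d$ as breaks.

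If $j$ is a break, then $\pi_j$ has rank one. This is clear for $j=0,d$, and otherwise it follows from $\sigma_{j+1}/\sigma_j\to0$. Define
\[
O=\{\delta\in G:\op{tr}(\pi_j\circ\wedge^j\delta)\neq0\text{ for every break }j\}.
\]
The linear span of $\wedge^jG$ in $\op{End}(\wedge^jV)$ is a semisimple algebra containing $\pi_j$, and the trace form is nondegenerate on it. So each of these traces is a nonzero regular function of $\delta$, and $O$ is nonempty.

Fix $\delta\in O$ and put $A_j(t)=\op{tr}(\wedge^jt\circ\pi_j\circ\wedge^j\delta)$. If $j$ is a break, then $T$ commutes with $\pi_j$ and so acts on the line $\op{Im}\pi_j$ by a unitary character. Thus $|A_j|$ is a nonzero constant on $T$ for every break $j$. The characteristic polynomial of $tg_s\delta$ is
\[
P_{s,t}(z)=\sum_{j=0}^d(-1)^jw_j(s)\,(A_j(t)+o(1))\,z^{d-j},
\]
where the errors are uniform in $t$. Let $p<q$ be consecutive breaks and put $r=r_{p+1}=\dots=r_q$. Then, uniformly in $t$,
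\begin{equation}\label{Newton}
\frac{P_{s,t}(rz)}{w_p\,r^{d-p}}\longrightarrow\sum_{j=p}^q(-1)^jA_j(t)\,z^{d-j}.
\end{equation}
Since $A_p$ and $A_q$ vanish nowhere, the limit has exactly $q-p$ nonzero roots, counted with multiplicity. They stay in a compact subset of $\C^*$ and depend continuously on $t$. By Rouch\'e's theorem, $q-p$ eigenvalues of $tg_s\delta$ are of the form $r(\zeta+o(1))$, where $\zeta$ runs over these roots.

The scales $r$ of different pairs $(p,q)$ have ratios tending to $0$ or $\infty$, so all $d$ eigenvalues are obtained in this way. Since $r>0$, we can take for $\Phi(t)$ the set of all the numbers $\ph\zeta$.
\end{proof}

\subsection{Density of the rotation numbers}

\begin{prop}\label{dense}
In the above situation, suppose that $\rot(\gamma)$ is irrational. Then for every $\delta\in O$ the sequence $\rot(\gamma^n\delta)$, $n\geq1$, is dense in $\R/\Z$.
\end{prop}

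\begin{proof}
Define $f_s:T\to\op{U}(1)$ by
\[
f_s(t)=e^{2\pi i\rot(tg_s\delta)}.
\]
It is jointly continuous in $(s,t)$, and $f_s(t)\in\Phi_s(t)$ by Lemma \ref{eigen}.

We first show that $f_s$ converges uniformly as $s\to+\infty$. Let $t_0\in T$ and $\epsilon>0$. Surround the points of $\Phi(t_0)$ by disjoint open arcs of length less than $\epsilon$. By Lemma \ref{phases}, there are a connected neighborhood $B$ of $t_0$ and a number $s_0$ such that $f_s(t)$ lies in the union of these arcs for all $(s,t)\in[s_0,\infty)\times B$. By connectedness, it lies in a single arc. Covering $T$ by finitely many such neighborhoods, we see that $f_s$ is uniformly Cauchy. Let $f$ be its limit.

The torus $T$ is conjugate into $K$, so $t\mapsto e^{2\pi i\rot(t)}$ is a character of $T$ by \eqref{defrot}. It is nontrivial, since $\rot(\gamma_e)=\rot(\gamma)$. A nontrivial character of a torus is not null-homotopic. Since $G$ is connected, each $f_s$ is homotopic to this character, and so is the uniform limit $f$. Hence $f$ is surjective. Finally,
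\[
e^{2\pi i\rot(\gamma^n\delta)}=f_n(\gamma_e^n)=f(\gamma_e^n)+o(1),
\]
and every tail of the sequence $(\gamma_e^n)$ is dense in $T$. This completes the proof.
\end{proof}

\begin{cor}\label{Zdense}
Let $\Lambda\subset G_1\times\dots\times G_m$ be a Zariski dense subgroup containing an element $\gamma$ with $\rot_1(\gamma)$ irrational. Then for every nonempty open set $I\subset\R/\Z$, the set $\{g\in\Lambda:\rot_1(g)\in I\}$ is Zariski dense.
\end{cor}

\begin{proof}
Let $Q$ be a nonzero regular function on the product. Replacing $\gamma$ by a power, we may assume that the Zariski closure $Z$ of $\langle\gamma\rangle$ is connected, and that Proposition \ref{dense} applies to the first component of $\gamma$. Choose $\delta\in\Lambda$ with $Q(\delta)\neq0$ and with first component in $O$.

The sequence $Q(\gamma^n\delta)$ satisfies a linear recurrence. By the Skolem--Mahler--Lech theorem \cite{Lech}, its zero set is the union of a finite set and finitely many infinite arithmetic progressions. The powers of $\gamma$ along any such progression are Zariski dense in $Z$, so a progression of zeros would give $Q(\delta)=0$. Hence $Q(\gamma^n\delta)\neq0$ for all large $n$. By Proposition \ref{dense}, $\rot_1(\gamma^n\delta)\in I$ for infinitely many $n$. So $Q$ does not vanish identically on the set in question.
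\end{proof}

\section{Groups which are not of tube type}\label{Nontube}

In this section, we show that a factor which is not of tube type cannot occur in a relation, and we deduce Theorem \ref{thm0.3}.

\subsection{Vanishing of the coefficients}

\begin{prop}\label{nontube}
Let $\Lambda\subset G_1\times\dots\times G_m$ be a Zariski dense subgroup, and let $c_1,\dots,c_m\in\R$. Suppose that $\sum_jc_j\beta_j$ takes only finitely many values on $\Lambda\times\Lambda$. If $c_j\neq0$, then $G_j$ is of tube type.
\end{prop}

\begin{proof}
By Theorem \ref{AMS}, $\Lambda$ contains a loxodromic element $g$. After a conjugation, we may assume that $g_j\in M_jA_j^{++}$ for every $j$. Let $P=\prod M_jA_jN_j$, and let $\mf n^-=\bigoplus\mf n_j^-$ be the Lie algebra of the unipotent radical of the opposite parabolic subgroup.

Take $k_j,U_j,v_j$ from Lemma \ref{prox}. Let $\pi_j$ be the spectral projection of $g_j$ onto $\C v_j$, and put
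\[
\langle y\rangle_j=\op{tr}(\pi_j\circ y_j),\qquad y=(y_1,\dots,y_m).
\]
Then $\pi_j(y_jv_j)=\langle y\rangle_jv_j$, and $\langle yp\rangle_j=\langle y\rangle_j\langle p\rangle_j$ for $p\in P$. If $\lambda_j$ is the leading eigenvalue of $g_j$, then $\lambda_j^{-n}g_j^ny_j\to\pi_jy_j$. When $\langle y\rangle_j\neq0$, it follows that $g_j^ny_j$ is proximal for large $n$, with leading eigenvalue $\lambda_j^n(\langle y\rangle_j+o(1))$. By Lemma \ref{prox},
\begin{equation}\label{lead}
e^{2\pi ik_j\rot_j(g^ny)}=(\ph\lambda_j)^n\big(\ph\langle y\rangle_j+o(1)\big).
\end{equation}

Fix $x\in\Lambda$ with $\langle x\rangle_j\neq0$ for all $j$. The functions
\[
\theta_j(yP)=\frac1{2\pi}\op{Arg}\frac{\langle xy\rangle_j}{\langle x\rangle_j\langle y\rangle_j},
\qquad
\Theta=\sum_j\frac{c_j}{k_j}\,\theta_j
\]
are well defined and real analytic near the base point of the flag manifold, and they vanish at that point.

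\medskip
\noindent\emph{Step 1. We have $\Theta(\delta P)=0$ whenever $\delta\in\Lambda$ and $\delta P$ is close enough to the base point.} Consider the real numbers
\[
D_{j,n}=\beta_j(g^n,x\delta)+\beta_j(x,\delta)-\beta_j(g^n,\delta).
\]
They are bounded, and $\sum_jc_jD_{j,n}$ lies in a finite set. Both the bound and the set are independent of $n$ and $\delta$. Moreover,
\[
D_{j,n}\equiv\rot_j(g^nx\delta)-\rot_j(g^n\delta)-\rot_j(x)\pmod\Z.
\]
Let $(D_j)_j$ be a limit point of $(D_{j,n})_j$ as $n\to\infty$. By \eqref{lead}, the number $D_j-\theta_j(\delta P)/k_j$ lies in a coset of $\frac1{k_j}\Z$ which depends only on $x$. Since this number is bounded, it lies in a finite set independent of $\delta$. Hence $\Theta(\delta P)$ lies in a finite set independent of $\delta$. The claim follows, because $\Theta$ is continuous and vanishes at the base point.

\medskip
\noindent\emph{Step 2. The function $\Theta$ vanishes identically.} We use the chart $Y\mapsto\exp(Y)P$, $Y\in\mf n^-$, of the open Bruhat cell. In this chart $g$ acts by the linear map $\op{Ad}g$, which is diagonalizable over $\C$ with all eigenvalues of modulus less than one. Expand $\Theta$ in a power series in eigencoordinates and collect the monomials with the same eigenvalue:
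\[
\Theta=\sum_\mu\Theta_\mu,\qquad\Theta_\mu\circ\op{Ad}g=\mu\,\Theta_\mu.
\]
For each $\epsilon>0$, only finitely many monomials have $|\mu|>\epsilon$. In particular, each $\Theta_\mu$ is a polynomial.

Suppose that $\exp(Y)P=\delta P$ with $\delta\in\Lambda$. Applying Step 1 to $g^n\delta$, we obtain
\[
\sum_\mu\mu^n\,\Theta_\mu(Y)=0
\]
for all large $n$, and the series converges absolutely. Assume that some $\Theta_\mu(Y)$ is nonzero, and let $R$ be the largest modulus of such a $\mu$. Dividing by $R^n$, we find that the finite sum $\sum_{|\mu|=R}(\mu/R)^n\Theta_\mu(Y)$ tends to zero. This is impossible, since its mean square over $n$ is $\sum_{|\mu|=R}|\Theta_\mu(Y)|^2$. So every $\Theta_\mu$ vanishes at $Y$. Such points $Y$ are Zariski dense in $\mf n^-$, and therefore $\Theta=0$.

\medskip
\noindent\emph{Step 3.} The functions $\theta_j$ depend on separate variables and vanish at the base point. So Step 2 gives $\theta_j=0$ whenever $c_j\neq0$. For such $j$,
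\begin{equation}\label{real}
\langle xy\rangle_j\,\overline{\langle x\rangle_j\langle y\rangle_j}\in\R
\end{equation}
for all $y$ near the identity. This is a real algebraic condition, so it holds for all $y$. The admissible elements $x$ are Zariski dense, so it also holds for all $x$.

By \eqref{real}, the map $y\mapsto(\ph\langle y\rangle_j)^2$ is a local homomorphism from $G_j$ to $\op{U}(1)$. Since $G_j$ is simple, this map is trivial near the identity. On $M_j$ it equals $u_j^{2k_j}$. Thus $u_j$ is trivial on $M_j^\circ$, and $G_j$ is of tube type by Lemma \ref{tube}.
\end{proof}

\subsection{Rational representations}

\begin{proof}[Proof of Theorem \ref{thm0.3}]
By \cite[Theorem 3]{Tits}, $\rho(\Gamma)$ contains a finitely generated Zariski dense subgroup $\Lambda$. By Lemma \ref{finite}, $\rot(\Lambda)\subset\frac1N\Z/\Z$ for some $N$. On $\Lambda\times\Lambda$, the bounded function $\beta$ then takes values in $\frac1N\Z$, and so it takes finitely many values. By Proposition \ref{nontube}, $G$ is of tube type.

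The Lie algebra of the closure of $\rho(\Gamma)$ is an ideal, so $\rho(\Gamma)$ is discrete or dense. A dense subgroup of a connected semisimple Lie group contains a finitely generated dense subgroup \cite{BrG}. In the dense case, Lemma \ref{finite} would therefore show that the continuous function $\rot$ takes finitely many values on $G$. This contradicts \eqref{defrot}.
\end{proof}

\section{Linear independence of bounded K\"ahler classes}\label{Ind}

In this section, we prove Theorem \ref{thm0.2} and Corollary \ref{cor0.4}.

\subsection{Reduction to an integral relation}

Let $\rho_1,\dots,\rho_m$ and $c_1,\dots,c_m$ be as in Theorem \ref{thm0.2}. We discard the representations with zero coefficient, so that all $c_i$ are nonzero. By symmetry, it suffices to prove that $\rho_1$ is rational. Let $\Lambda\subset\prod G_i$ be the image of $(\rho_1,\dots,\rho_m)$, and let $\wt\Lambda$ be its preimage in $\prod\wt G_i$.

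\begin{lemma}\label{Goursat}
The group $\Lambda$ is Zariski dense.
\end{lemma}

\begin{proof}
The Lie algebra $\mf h$ of the real Zariski closure surjects onto each simple factor $\mf g_i$. If $\mf h\neq\bigoplus\mf g_i$, then by Goursat's lemma its image in some $\mf g_i\oplus\mf g_j$, $i\neq j$, is the graph of an isomorphism. This graph is normalized by $\Lambda$, so the isomorphism intertwines $\op{Ad}\rho_i$ and $\op{Ad}\rho_j$. Since the groups are adjoint, $\rho_i$ and $\rho_j$ are equivalent, contrary to the assumption.
\end{proof}

\begin{lemma}\label{integral}
There are integers $a_1,\dots,a_m$ with $a_1\neq0$ such that
\begin{equation}\label{relation}
\sum_ia_i\rot_i(g)=0\quad\text{in }\R/\Z\quad\text{for all }g\in\Lambda.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{betakappa}, after multiplying each $c_i$ by a nonzero constant we may assume that the pullback of $\sum c_i\beta_i$ to $\Gamma$ is the coboundary of a bounded function. Put $\varphi=\sum c_i\Rot_i$. On the fibre product $\Gamma\times_\Lambda\wt\Lambda$, the homogeneous quasimorphism $\varphi$ is then at bounded distance from a homomorphism, and hence equal to it. So $\varphi$ is a homomorphism on $\wt\Lambda$, and $\sum c_i\beta_i$ vanishes on $\Lambda\times\Lambda$.

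By Proposition \ref{nontube}, all the $G_i$ are of tube type. By Lemma \ref{tube}, there is an integer $N$ such that $\Rot_i(\tilde g)\in\frac1N\Z$ for every $i$ and every lift $\tilde g$ of a loxodromic element.

Choose a $\Q$-linear map $\ell:\R\to\Q$ such that the numbers $a_i=\ell(c_i)$ are integers and $a_1\neq0$. Then
\[
\psi=\sum_ia_i\Rot_i-\ell\circ\varphi
\]
is a homogeneous quasimorphism on $\wt\Lambda$. It vanishes on all lifts of loxodromic elements, because the $\Rot_i$ are rational there. By Theorem \ref{AMS}, $\psi$ is bounded, and hence zero.

Thus $\sum a_i\rot_i:\Lambda\to\R/\Z$ is a homomorphism. It takes finitely many values on loxodromic elements, so its image is finite, again by Theorem \ref{AMS}. It remains to multiply the $a_i$ by the order of this image.
\end{proof}

\subsection{The rigidity theorems}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
Let $\mathbf T_i$ be a maximal torus of $\mathbf G_i(\C)$. Let $\Psi_i$ be the set of its weights on the representation $W_i$ of Lemma \ref{eigen}. With the integers $a_i$ of Lemma \ref{integral}, define
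\[
Q(t_1,\dots,t_m)=\prod_{(\psi_1,\dots,\psi_m)}\big(\psi_1(t_1)^{a_1}\cdots\psi_m(t_m)^{a_m}-1\big).
\]
The product is over all tuples in $\prod\Psi_i$ such that $\psi_1$ is a nontrivial character. Since $a_1\neq0$, no factor vanishes identically. The function $Q$ is invariant under the Weyl group, so it extends to a nonzero regular class function on $\prod\mathbf G_i$.

Let $g\in\Lambda$ satisfy $2\rot_1(g)\neq0$, and let $(t_1,\dots,t_m)\in\prod\mathbf T_i$ be conjugate to its semisimple part. By Lemma \ref{eigen}, there are $\psi_j\in\Psi_j$ with $e^{4\pi i\rot_j(g)}=\psi_j(t_j)$, and $\psi_1$ is necessarily nontrivial. By \eqref{relation}, $\prod\psi_j(t_j)^{a_j}=1$, so $Q(g)=0$.

Hence the set $\{g\in\Lambda:2\rot_1(g)\neq0\}$ is not Zariski dense. By Corollary \ref{Zdense}, $\rho_1$ is rational.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0.4}]
The subgroup $\Gamma_0=\rho'^{-1}(H)$ has finite index, and the restriction of $\rho$ to it is still Zariski dense and irrational.

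The quotient of $H$ by its amenable radical is a product of noncompact simple adjoint groups, and it has the same continuous bounded cohomology as $H$. In degree two, this cohomology is spanned by the bounded K\"ahler classes of the Hermitian factors, see \cite{BM,Monod}. Let $p_1,\dots,p_r$ be the projections of $H$ onto these factors. Each $p_j\circ\rho'$ is a Zariski dense representation of $\Gamma_0$, and on $\Gamma_0$ we have
\[
\kappa_\rho=\sum_jb_j\,\kappa_{p_j\circ\rho'},\qquad b_j\in\R.
\]
Equivalent representations have the same class up to sign, so we may assume that those on the right are pairwise inequivalent. By Theorem \ref{thm0.2}, one of them is equivalent to $\rho|_{\Gamma_0}$.
\end{proof}

\section{Signature of flat symplectic vector bundles}\label{Sig}

In this section, we apply the above results to the symplectic group. Let $\dim E=2n$. We compose representations in $\Sp(E,\Omega)$ with the projection to the simple Hermitian group $\PSp(E,\Omega)$, which is of tube type, and we take $u=\det^2$ on $\op{U}(n)/\{\pm1\}$.

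\subsection{Irrational symplectic representations}

Let $g\in\Sp(E,\Omega)$. The generalized eigenspaces with eigenvalues off the unit circle span a symplectic subspace, which has a $g_e$-invariant Lagrangian splitting. On this subspace $g_e$ is conjugate into a real orthogonal group, on which $\det^2=1$. Hence
\begin{equation}\label{sprot}
e^{2\pi i\rot(g)}=\prod\lambda^{\pm2},
\end{equation}
with one factor, and a suitable sign, for each pair $\{\lambda,\bar\lambda\}$ of non-real eigenvalues of modulus one, counted with multiplicity.

\begin{lemma}\label{Tolrat}
For a Zariski dense representation $\rho:\pi_1(X)\to\Sp(E,\Omega)$, the following are equivalent:
\begin{itemize}
\item[(i)] $\rho$ is rational;
\item[(ii)] $\op{T}(P,f^*\rho)\in\Q$ for every map $f:P\to X$ from a pair of pants;
\item[(iii)] $\boldsymbol{\rho}(\partial P)\in\Q$ for every such map.
\end{itemize}
\end{lemma}

\begin{proof}
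The equivalence of (ii) and (iii) follows from \eqref{KPW}. Suppose that the boundary holonomies of $P$ are $g$, $h$ and $(gh)^{-1}$. By the formula for the Toledo invariant in terms of rotation numbers \cite[Section 8]{BIW2}, $\op{T}(P,f^*\rho)$ is a fixed nonzero rational multiple of $\beta(g,h)$. So (i) implies (ii).

Conversely, if (ii) holds, then $\rot$ induces a homomorphism from the image of $\rho$ to $\R/\Q$. By Lemma \ref{tube}, it vanishes on loxodromic elements, so by Theorem \ref{AMS} it has finite image. Since $\R/\Q$ is torsion free, the homomorphism is zero.
\end{proof}

\begin{ex}\label{Salem}
Consider the matrix
\[
\gamma=\begin{pmatrix}0&-I_2\\ I_2&S\end{pmatrix}\in\Sp(4,\Z),\qquad S=\begin{pmatrix}2&1\\1&1\end{pmatrix}.
\]
Its eigenvalues satisfy $\lambda+\lambda^{-1}=(3\pm\sqrt5)/2$. One pair is real and lies off the unit circle. The other pair lies on the unit circle and is Galois conjugate to the first, so it does not consist of roots of unity. By \eqref{sprot}, $\rot(\gamma)$ is irrational. The same is true of $\gamma\oplus I_{2n-4}\in\Sp(2n,\Z)$ for every $n\geq2$.

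Theorem \ref{thm0.1} therefore applies to every Zariski dense group containing a nontrivial power of this matrix. This includes all subgroups of finite index in $\Sp(2n,\Z)$. Since the matrix and its inverse are proximal, it also includes Schottky groups obtained by ping-pong on the projective space of $E$.
\end{ex}

\subsection{Rigidity of the signature}

For $g,h\in\Sp(E,\Omega)$, let $\tau(g,h)$ be the signature of the flat bundle over a pair of pants with boundary holonomies $g$, $h$ and $(gh)^{-1}$. This is Meyer's cocycle \cite{Meyer}. It is a Borel function, and it is bounded by $2n$, see \eqref{KPW}.

Bounded Borel cochains compute continuous bounded cohomology \cite[Section 2]{BIW2}, so the class of $\tau$ is a multiple of the bounded K\"ahler class. The multiple is nonzero, since the signature equals $2\op{T}$ on closed surfaces. Hence
\begin{equation}\label{tau}
\rho^*\tau=\rho'^*\tau\quad\Longrightarrow\quad\kappa_\rho=\kappa_{\rho'}.
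\end{equation}

\begin{proof}[Proof of Theorem \ref{thm0.1}]
Any two elements of $\pi_1(X)$ are the images of two boundary loops under some map from a pair of pants. The hypothesis thus says that $\rho^*\tau=\rho'^*\tau$, and \eqref{tau} gives $\kappa_\rho=\kappa_{\rho'}$.

By Corollary \ref{cor0.4}, the identity component of the Zariski closure of the image of $\rho'$ surjects onto $\PSp(E,\Omega)$. Comparing dimensions, we see that $\rho'$ is Zariski dense. By Theorem \ref{thm0.2}, the projections of $\rho$ and $\rho'$ to $\PSp(E,\Omega)$ are equivalent.

Every automorphism of the Lie group $\PSp(E,\Omega)$ is induced by a linear map $A$ with $A^*\Omega=\pm\Omega$. So $\rho'=\varepsilon\cdot A\rho A^{-1}$ for such a map $A$ and a homomorphism $\varepsilon$ to $\{\pm1\}$. If $A^*\Omega=-\Omega$, then $\kappa_{\rho'}=-\kappa_\rho$, and hence $\kappa_\rho=0$. This contradicts Theorem \ref{thm0.2} with $m=1$. Thus $A\in\Sp(E,\Omega)$.
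\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0.5}]
By \eqref{sprot}, all rotation numbers of a representation in $\mathcal H$ vanish. For $a,b\in\pi_1(\Sigma)$, the continuous function $\rho\mapsto\beta(\rho(a),\rho(b))$ is therefore integer valued on $\mathcal H$. So it is constant on each connected component, and the first assertion follows from \eqref{betakappa}.

The group $\pi_1(\Sigma)$ is free of rank at least two. By Borel's theorem \cite{Borel}, each nontrivial word defines a dominant map to the symplectic group. So for almost every $\rho$ and all $a\neq1$, the eigenvalues $\lambda_1^{\pm1},\dots,\lambda_n^{\pm1}$ of $\rho(a)$ are such that $\lambda_1,\dots,\lambda_n$ are multiplicatively independent.

In particular, the image of the first generator generates a Zariski dense subgroup of a maximal torus. Only finitely many proper connected algebraic subgroups contain this torus, and almost every choice of the second generator normalizes none of them. So almost every $\rho$ is also Zariski dense.

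If such a $\rho$ is not in $\mathcal H$, then for some $a$ the product \eqref{sprot} for $\rho(a)$ is nonempty. By multiplicative independence, it is not a root of unity. Thus $\rho$ is irrational, and Theorem \ref{thm0.1} applies.
\end{proof}

\section{Appendix}

In this section, we prove the two lemmas on loxodromic elements stated in Section \ref{Rot}. Let $\mf g=\mf k\oplus\mf p$ be the Cartan decomposition, let $\mf a$, $\mf m$, $\mf n$ be the Lie algebras of $A$, $M$, $N$, and let $B$ be the Killing form.

\subsection{A criterion for tube type}

\begin{proof}[Proof of Lemma \ref{tube}]
Let $Z$ be the central element of $\mf k$ which defines the complex structure of $\mf p$. Since $\mf k=\R Z\oplus[\mf k,\mf k]$, the differential of $u$ is a nonzero multiple of $B(Z,\cdot)$.

The space $\mf a$ lies in the subalgebra $\mf s\cong\mf{sl}(2,\R)^r$ of a maximal polydisc. Let $Z_0\in\mf s\cap\mf k$ define the complex structure of this polydisc. It is classical that $G$ is of tube type if and only if $Z=Z_0$, see \cite{KW}.

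The element $Z-Z_0$ centralizes $\mf s$, so it lies in $\mf m$. On the other hand, $Z_0\in[\mf a,\mf p]$ is orthogonal to $\mf m$. Hence $B(Z,\cdot)$ and $B(Z-Z_0,\cdot)$ agree on $\mf m$. Since $B$ is definite on $\mf m$, this linear form vanishes if and only if $Z=Z_0$.

In that case $u(M)$ is a finite group. The elliptic part of a loxodromic element is conjugate into $M$, so the last assertion follows from \eqref{defrot}.
\end{proof}

\subsection{A proximal representation}

\begin{proof}[Proof of Lemma \ref{prox}]
Let $\mathbf P=\mathbf L\mathbf N$ be the Zariski closure of $MAN$. The connected group $\mathbf L$ is the almost direct product of the complexifications of $M^\circ$ and $A$, and $M/M^\circ$ is finite. So, for a suitable $k\geq1$, the character $u^k|_M$ extends to an algebraic character of $\mathbf P$ which is trivial on $A$.

Multiply this character by a large even power of $\det(\op{Ad}|_{\mf n})$. This does not change it on $M$, and the result is a dominant character of $\mathbf P$. Let $U$ be the irreducible representation with this highest weight, and let $v$ be a highest weight vector. The highest restricted weight $\omega$ is a positive multiple of the sum of the positive restricted roots, counted with multiplicity. Its weight space is irreducible under $\mathbf L$, so it equals $\C v$. Hence an element $ma$ with $m\in M$ and $a\in A^{++}$ is proximal, with leading eigenvalue
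\[
u(m)^k\,e^{\omega(\log a)}.
\]
This proves (i). By \eqref{defrot}, it also proves (ii) for loxodromic elements.

Suppose that $g$ is not loxodromic. Then $g_h$ is conjugate to $\exp Y$, where $Y$ lies in the closed Weyl chamber and is fixed by a simple reflection $s$. Since $\omega$ is regular, $s\omega$ and $\omega$ are distinct restricted weights of $U$. Both take the maximal value at $Y$, so $g$ is not proximal. This completes the proof.
\end{proof}

\end{document}
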